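\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\etBr}{\text{\rm\'et},\Br}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Restriction Theorem for the Brauer--Manin Obstruction on Ramified Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Poonen's counterexample exploits a defect of the \'etale-Brauer obstruction: an unobstructed adelic point of a variety which lies on a subvariety may be obstructed on that subvariety. We prove that Schlank's obstruction, which applies the Brauer--Manin obstruction to ramified covers, has no such defect. The result is unconditional and holds for every closed subscheme of every projective scheme over any number field. It follows that the class of varieties explained by a single ramified cover is closed under fibrations over a base whose rational points are finite in number and cut out by the Brauer--Manin condition. No assumption is made on real places, on the singularities of the fibres, or on the Brauer classes involved.

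\tableofcontents

\section{Introduction}
Let $k$ be a number field with ad\`ele ring $\AAA$, and let $X$ be a nice (smooth, projective, geometrically integral) $k$-variety. The obstructions of Manin \cite{Man71} and Skorobogatov \cite{Sko99} are given by sets
$$X(k)\subset X(\AAA)^{\etBr}\subset X(\AAA)^{\Br}\subset X(\AAA).$$
Poonen \cite{Poo10} found a threefold with $X(k)=\emptyset$ and $X(\AAA)^{\etBr}\neq\emptyset$, and further examples appear in \cite{HSk14,CTPS16,Sme17}. The method is to fibre $X$ over a base with finitely many rational points so that the fibres above these points have no rational point. The reason why a fibre has no rational point is invisible to the \'etale covers and Brauer classes of $X$.

Schlank \cite{Sch09} proposed to apply the Brauer--Manin obstruction to the twists of a \emph{ramified} Galois cover $\pi:Y\to X$, that is, to consider
$$X(\AAA)^{\pi,\Br}=\bigcup_\sigma \pi^\sigma\big(Y^\sigma(\AAA)^{\Br}\big).$$
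He showed that this set is empty for an explicit $S_4$-cover of Poonen's threefold, provided that $k$ has no real place and that the Brauer--Manin set of the base curve consists of its rational points. His proof computes Picard groups of conic bundles in order to extend the Brauer classes of one Ch\^atelet surface. One would like to know whether this success is special to the example, and whether a more elaborate use of Poonen's method would defeat the new obstruction in turn. We show that it would not.

We use \emph{admissible covers} (Definition \ref{d:adm}). They include torsors under finite groups and ramified Galois covers of smooth varieties, and they satisfy $X(k)\subset X(\AAA)^{\pi,\Br}$. We say that an adelic point \emph{lies in} a closed subset if its components at all \emph{finite} places do.

\begin{thm}\label{t:main}
Let $X$ be a projective scheme over a number field $k$. Let $F_1,\dots,F_n$ be closed subschemes of $X$, and let $\rho_i$ be an admissible cover of $F_i$. There is an admissible cover $\pi$ of $X$ with the following property: every point of $X(\AAA)^{\pi,\Br}$ lying in $F_1\cup\dots\cup F_n$ agrees at all finite places with a point of $F_i(\AAA)^{\rho_i,\Br}$, for some $i$.

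If $X$ is nice, $\pi$ can be taken to be the normalization of $X$ in a finite Galois extension of $k(X)$.
\end{thm}

The sets $F_i(\AAA)^{\rho_i,\Br}$ may involve infinitely many twists and infinitely many Brauer classes, none of which need extend to $X$. One cover of $X$ accounts for all of them.

Call a projective $k$-scheme $X$ \emph{explained} if $X(\AAA)^{\pi,\Br}=\emptyset$ for some admissible cover $\pi$. A nice variety which is explained has an obstruction in the sense of \cite{Sch09}, given by a single quasi-torsor. To see this, apply Theorem \ref{t:main} with $F_1=X$.

\begin{thm}\label{t:fib}
Let $f:X\to B$ be a morphism of projective $k$-schemes with $B(k)$ finite. Suppose that $B$ has an admissible cover $\beta$ such that every point of $B(\AAA)^{\beta,\Br}$ lies in $B(k)$. Then $X$ is explained if and only if the fibre $X_b$ is explained for every $b\in B(k)$.
\end{thm}

A fibre with empty \'etale-Brauer set is explained, and so is a union of rational curves without a rational point. In particular Schlank's theorem on Poonen's threefold holds over every number field, as he expected (Section \ref{s:fib}).

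The closest earlier work after \cite{Sch09} is that of Corwin and Schlank \cite{CS20}. They study Poonen's example further, using stratifications and quasi-torsors. They prove a fibration theorem for the \'etale-Brauer set, under technical hypotheses, for families without degenerate fibres \cite[Theorem 9.7]{CS20}. They also show that over totally real and imaginary quadratic fields the Brauer--Manin obstruction on a suitable open cover detects the absence of rational points. That result does not control the sets considered here, because an adelic point of an open subset must be integral at almost all places. Descent on arbitrarily small open subsets, and its relation to birational Galois sections, is studied by Harari and Stix \cite{HSt12}.

Our proof has two steps. In Section \ref{s:union} we adapt a Kummer-theoretic argument of Stoll \cite[\S3]{Sto07} to show that a suitable cover prevents an adelic point from moving between closed subsets as the place varies. In Section \ref{s:retr} we factor binary forms to construct a finite cover of $X$ which retracts onto a given subvariety. The first step forces the adelic point onto the correct sheet of this cover. The retraction then carries it to the subvariety, real components included.

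We do not prove that every variety without rational points is explained. In Section \ref{s:last} we show that this would follow from the expected description of the Brauer--Manin sets of a single curve.

\section{Ramified covers and their twists}
Throughout, $k$ is a number field and $\Gamma=\Gal(\overline k/k)$. Let $Z$ be a projective $k$-scheme, possibly singular or reducible, and put $\Br Z=H^2_{\text{\rm\'et}}(Z,\mathbb G_m)$. For a finite extension $L/k$ we have $Z(\AAA_L)=\prod_w Z(L_w)$, and $Z(\AAA_L)^{\Br}$ is the subset orthogonal to $\Br Z_L$. This subset is functorial in $Z$. By corestriction, the map $z\mapsto z_L$ from $Z(\AAA)$ to $Z(\AAA_L)$ takes $Z(\AAA)^{\Br}$ into $Z(\AAA_L)^{\Br}$.

\subsection{Admissible covers}
Let a finite group $G$ act on the right on a projective $k$-scheme $Y$, and let $\pi:Y\to Z$ be a finite $G$-invariant morphism. For a field $K\supset k$ and a continuous homomorphism $\sigma:\Gal(\overline K/K)\to G$, the twist $\pi^\sigma:Y^\sigma\to Z_K$ is the usual $K$-form of $\pi$, for which
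$$Y^\sigma(K)=\{y\in Y(\overline K):\ \gamma(y)=y\,\sigma(\gamma)\text{ for all }\gamma\}.$$
In the definition of $Z(\AAA)^{\pi,\Br}$, the union is over all $\sigma:\Gamma\to G$.

Suppose that $\sigma:\Gamma\to G$ factors through $\Gal(L/k)$, with $L/k$ finite Galois. Then $Y^\sigma_L=Y_L$. A point $y_v\in Y^\sigma(k_v)$ gives a point $y_\iota\in Y(\overline{k}_v)$ for each $k$-embedding $\iota:L\to\overline{k}_v$, and
\begin{equation}\label{e:twist}
y_{\iota\gamma}=y_\iota\,\sigma(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
For $g\in G$, the map $y\mapsto yg$ is an isomorphism $Y^\sigma\to Y^{g^{-1}\sigma g}$ over $Z$.

\begin{defn}\label{d:adm}
We call $\pi$ an \emph{admissible cover} if, for every field $K\supset k$, every point of $Z(K)$ lifts to $Y^\sigma(K)$ for some $\sigma:\Gal(\overline K/K)\to G$.
\end{defn}

A $G$-torsor is admissible, and so is any pull-back of an admissible cover. If $\pi_1$ and $\pi_2$ are admissible covers of $Z$, so is their fibre product $\pi$, with the product group, and
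$$Z(\AAA)^{\pi,\Br}\subset Z(\AAA)^{\pi_1,\Br}\cap Z(\AAA)^{\pi_2,\Br}.$$
The following standard specialization argument shows that finite quasi-torsors over smooth varieties are admissible.

\begin{lem}\label{l:adm}
If $Z$ is smooth and $\pi$ is a $G$-torsor over a dense open subset $U$, then $\pi$ is admissible.
\end{lem}
\begin{proof}
Let $z\in Z(K)$. By smoothness there is a $K[[t]]$-point of $Z$ with closed point $z$ and generic point in $U$. The field $K_\infty=\bigcup_n K((t^{1/n}))$ has the same absolute Galois group as $K$. Hence the fibre of $\pi$ over the resulting $K_\infty$-point is the torsor defined by some $\sigma:\Gal(\overline K/K)\to G$, and this point lifts to $Y^\sigma(K_\infty)$. By properness the lift specializes to a $K$-point of $Y^\sigma$ above $z$.
\end{proof}

\subsection{Normalizations}
Let $X$ be normal, integral and projective, and fix an algebraic closure of $k(X)$. For a finite Galois subextension $M/k(X)$, let
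$$\pi_M:X_M\to X$$
be the normalization of $X$ in $M$. The group $G_M=\Gal(M/k(X))$ acts on $X_M$ on the right, transitively on the geometric fibres of $\pi_M$. We use three elementary facts.
\begin{enumerate}
\item The set $X(\AAA)^{\pi_M,\Br}$ decreases as $M$ increases.
\item Let $X_M\to Z$ be a morphism and $T\to Z$ a finite morphism. A lift to $T$ of the generic point of $X_M$ extends to a morphism $X_M\to T$, because $X_M$ is normal.
\item In particular, if $V'\to X_M$ is finite and surjective, then $X_{M'}\to X_M$ factors through $V'$ for all sufficiently large $M'$.
\end{enumerate}

\section{Adelic points on a union of closed subsets}\label{s:union}
Fix an elliptic curve $E/\QQ$ without complex multiplication. The next lemma and its proof are modelled on \cite[Theorem 3.11]{Sto07}.

\begin{lem}\label{l:ell}
Let $L$ be a number field and $P_1,\dots,P_n\in E(\AAA_L)^{\Br}$. Suppose that each $P_i$ is nonzero at some finite place. Then there is a finite place at which all the $P_i$ are nonzero.
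\end{lem}
\begin{proof}
By \cite[\S6 and Corollary 7.3]{Sto07}, a point of $E(\AAA_L)^{\Br}$ comes from the inverse limit of the Selmer groups of $E$. Thus there is a class in $\prod_\ell H^1(L,T_\ell E)$ whose localization at each finite place $w$ is the Kummer class of $P_{i,w}$. The Kummer map
$$E(L_w)\to\prod_\ell H^1(L_w,T_\ell E)$$
is injective, so this class is nonzero. Choose a nonzero component $c_i\in H^1(L,T_{\ell_i}E)$. It suffices to find a finite place at which all the $c_i$ have nonzero localization.

If $c_i$ is torsion, it is the boundary of a nonzero point of $E(L)[\ell_i^\infty]$. It then remains nonzero at every finite $w$, because $H^0(L_w,V_{\ell_i}E)=0$. So we may assume that no $c_i$ is torsion.

Put $L_\infty=L(E_{\rm tors})$. By Serre's theorem \cite{Ser72}, $\Gal(L_\infty/L)$ is open in $\mathrm{GL}_2(\widehat\ZZ)$. For each $\ell$ it therefore contains a central element acting on $T_\ell E$ by a scalar $\lambda\ne1$, and $\lambda-1$ kills $H^1(L_\infty/L,T_\ell E)$. Hence each $c_i$ restricts to a nonzero homomorphism
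$$c_i:\Gal(\overline L/L_\infty)\to T_{\ell_i}E.$$
There is an element $g$ with $c_i(g)\neq0$ for all $i$. Indeed, if $g_1$ works for $i<n$ and $c_n(g_2)\ne0$, then $g_1g_2^a$ works for all but finitely many integers $a$, since the targets are torsion-free.

Choose $e$ such that every $c_i(g)$ is nonzero modulo $\ell_i^e$. Choose a finite Galois extension $L'/L$ through which the actions on the $E[\ell_i^e]$, and cocycles representing the $c_i$ modulo $\ell_i^e$, all factor. By Chebotarev's theorem the image of $g$ lies in the decomposition group of a finite place of $L'$. Since $g$ acts trivially on $E[\ell_i^e]$, coboundaries vanish at $g$. So every $c_i$ is nonzero at the place of $L$ below.
\end{proof}

From now on we identify $\PP^d$ with the space of nonzero binary forms of degree $d$ up to scalars.

\begin{prop}\label{p:union}
Let $V$ be a projective $k$-scheme and $C_1,\dots,C_n$ closed subsets. There is a finite surjective morphism $V'\to V$ with the following property. Let $L/k$ be finite, and let $y\in V(\AAA_L)$ be the image of a point $y'\in V'(\AAA_L)^{\Br}$. If $y$ lies in $C_1\cup\dots\cup C_n$, then $y$ lies in one of the $C_i$.
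\end{prop}
\begin{proof}
Embed $V$ in a projective space with coordinates $z_1,\dots,z_d$. Write $C_i$ as the zero set in $V$ of a finite set $\mathcal H_i$ of forms of positive degree. For $h\in\bigcup_i\mathcal H_i$ of degree $e$, consider the morphism
$$\varphi_h=(h:z_1^e:\dots:z_d^e):V\to\PP^d.$$
We order the coordinates of $\PP^d$ so that the first one vanishes exactly on the binary forms having $\infty$ as a root.

Let $x:E\to\PP^1$ be the Weierstrass coordinate, and let $\psi:E^d\to\PP^d$ send $(Q_1,\dots,Q_d)$ to the form with roots $x(Q_1),\dots,x(Q_d)$. This morphism is finite and surjective. Let $V'$ be the fibre product over $V$ of the pull-backs of $\psi$ along all the $\varphi_h$. It carries morphisms $Q_{h,1},\dots,Q_{h,d}:V'\to E$, and $h$ vanishes at the image of a point of $V'$ if and only if some $Q_{h,j}$ vanishes at that point.

Suppose that $y$ lies in no $C_i$. For each $i$ choose $h_i\in\mathcal H_i$ which is nonzero at some finite component of $y$. Each of the points $Q_{h_i,j}(y')\in E(\AAA_L)^{\Br}$ is then nonzero at some finite place. By Lemma \ref{l:ell} they are all nonzero at one finite place $w$. Thus no $h_i$ vanishes at $y_w$, and $y_w\notin\bigcup_i C_i$.
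\end{proof}

\begin{cor}\label{c:union}
Let $X$ be normal, integral and projective, and let $C_1,\dots,C_n$ be closed subsets. For $M$ sufficiently large, every point of $X(\AAA)^{\pi_M,\Br}$ lying in $\bigcup_iC_i$ lies in one of the $C_i$.
\end{cor}
\begin{proof}
Apply Proposition \ref{p:union} to $V=X$, and take $M$ such that $\pi_M$ factors through $V'$. If $y\in X_M^\sigma(\AAA)^{\Br}$ and $\sigma$ factors through $\Gal(L/k)$, then $y_L\in X_M(\AAA_L)^{\Br}$. The proposition applies to the image of $y_L$ in $V'$.
\end{proof}

\section{The retraction}\label{s:retr}
In this section $X$ is normal, integral and projective, and $Z\subset X$ is an integral closed subscheme.

\begin{lem}\label{l:retr}
There are an integral scheme $W$, a finite surjective morphism $\nu:W\to X$, a morphism $r:W\to Z$, a closed immersion $j:Z\to W$ and a closed subset $Z'\subsetneq Z$ such that
\begin{enumerate}
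\item $\nu\circ j$ is the inclusion of $Z$, and $r\circ j$ is the identity;
\item $\nu$ is \'etale along $j(Z\setminus Z')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m=\dim Z$ and embed $X$ in a projective space. Choose forms $g_0,\dots,g_m$ and $h_1,\dots,h_s$, all of the same positive degree, such that the $g_i$ have no common zero on $Z$ and the common zero set of the $h_i$ is $Z$. We obtain a morphism
$$\varphi=(g_0:\dots:g_m:h_1:\dots:h_s):X\to\PP^{m+s},$$
and $g=(g_0:\dots:g_m):Z\to\PP^m$ is finite and surjective. Fix a nonzero binary form $a$ of degree $s$ over $k$. Multiplication by $a$ is a linear embedding $\PP^m\to\PP^{m+s}$. After a linear change of coordinates in $\PP^{m+s}$, we may assume that $\varphi(z)=a\cdot g(z)$ for $z\in Z$.

Multiplication of forms $\PP^s\times\PP^m\to\PP^{m+s}$ is finite. It is \'etale at every pair of coprime forms, its Jacobian being the resultant. Therefore
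$$\mu:\PP^s\times Z\to\PP^{m+s},\qquad (b,z)\mapsto b\cdot g(z),$$
is finite. It is \'etale at $(a,z)$ whenever $g$ is \'etale at $z$ and $g(z)$ is coprime to $a$. These two conditions hold outside a closed subset $Z'\subsetneq Z$.

Let $W'$ be the fibre product of $\varphi$ and $\mu$. Let $\nu$ and $r$ be its projections to $X$ and $Z$, and put $j(z)=(z,(a,z))$. Then $\nu$ is finite, and (1) and (2) hold for $W'$. Since $X$ is normal, so is $W'$ along $j(Z\setminus Z')$. Hence a unique irreducible component $W$ of $W'$ contains $j(Z)$. With its reduced structure it coincides with $W'$ near $j(Z\setminus Z')$. It dominates $X$ because \'etale morphisms are open.
\end{proof}

Let $\widetilde Z$ be the normalization of $Z$. For a finite Galois extension $N/k(Z)$ we have the cover $\pi_N:\widetilde Z_N\to\widetilde Z$.

\begin{prop}\label{p:gen}
Let $Z'$ be as in Lemma \ref{l:retr}, and let $N/k(Z)$ be a finite Galois extension. For $M$ sufficiently large the following holds. If $x\in X(\AAA)^{\pi_M,\Br}$ lies in $Z$ and does not lie in $Z'$, then $x$ agrees at all finite places with the image of a point of $\widetilde Z(\AAA)^{\pi_N,\Br}$.
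\end{prop}
\begin{proof}
The morphism $r$ is surjective, so it embeds $k(Z)$ in $k(W)$. Embed $k(W)$ in $\overline{k(X)}$ over $k(X)$, and extend the resulting embedding of $k(Z)$ to $N$. Let $M_1/k(X)$ be a finite Galois extension containing $k(W)$ and $N$. Put $G=G_{M_1}$ and $G_W=\Gal(M_1/k(W))$, and let $q:X_{M_1}\to W$ be the natural finite surjective morphism.

\medskip\noindent\emph{Step 1: the sheets above $Z$.} For $g\in G$ consider the closed subset
$$C_g=\{y\in X_{M_1}:\ q(yg)\in j(Z)\}.$$
Since $q$ is surjective and $G$ is transitive on geometric fibres, the $C_g$ cover $\pi_{M_1}^{-1}(Z)$. We claim that
\begin{equation}\label{e:sheets}
C_1\cap C_g\cap\pi_{M_1}^{-1}(Z\setminus Z')\neq\emptyset\quad\Longrightarrow\quad g\in G_W.
\end{equation}
Indeed, let $y$ be a geometric point of this intersection, above $z\in Z\setminus Z'$. Then $q(y)=j(z)=q(yg)$. The two $X$-morphisms $q$ and $q(\,\cdot\,g)$ from $X_{M_1}$ to $W$ agree at $y$, and $\nu$ is \'etale at $j(z)$. So they agree on a neighbourhood of $y$. As $X_{M_1}$ is integral they are equal, which means that $g$ fixes $k(W)$.

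\medskip\noindent\emph{Step 2: the adelic point stays on one sheet.} Apply Proposition \ref{p:union} to $V=X_{M_1}$ and the subsets $C_g$. Take $M\supset M_1$ such that $X_M\to X_{M_1}$ factors through $V'$.

Let $x$ be as in the statement. It lifts to a point $y'\in X_M^{\sigma'}(\AAA)^{\Br}$ for some $\sigma':\Gamma\to G_M$. Let $\sigma:\Gamma\to G$ and $y\in X_{M_1}^\sigma(\AAA)^{\Br}$ be the images of $\sigma'$ and $y'$. Choose a finite Galois extension $L/k$ through whose group $\sigma'$ factors. Then $y'_L\in X_M(\AAA_L)^{\Br}$, and its image $y_L$ lies in $\bigcup_gC_g$. By Proposition \ref{p:union}, $y_L$ lies in a single $C_g$. After replacing $(\sigma,y)$ by $(g^{-1}\sigma g,yg)$ we may assume that $g=1$. Thus
\begin{equation}\label{e:onsheet}
q(y_\iota)=j(x_v)\quad\text{for every finite place $v$ and every }\iota:L\to\overline k_v.
\end{equation}

\medskip\noindent\emph{Step 3: the twist preserves this sheet.} By assumption there is a finite place $v$ with $x_v\notin Z'$. Let $\iota:L\to\overline k_v$ and $\gamma\in\Gamma$. By \eqref{e:twist} and \eqref{e:onsheet}, both $y_\iota$ and $y_\iota\sigma(\gamma)=y_{\iota\gamma}$ belong to $C_1$. So $y_\iota\in C_1\cap C_{\sigma(\gamma)}$, and \eqref{e:sheets} gives
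$$\sigma(\Gamma)\subset G_W.$$

\medskip\noindent\emph{Step 4: pushing forward.} The inclusion $N\subset M_1$ lifts $r\circ q$ to a morphism $u:X_{M_1}\to\widetilde Z_N$. This morphism is equivariant for the restriction homomorphism $\theta:G_W\to\Gal(N/k(Z))$. By Step 3 it induces a morphism of projective $k$-schemes
$$u^\sigma:X_{M_1}^\sigma\to\widetilde Z_N^{\,\theta\sigma}.$$
By functoriality, $u^\sigma(y)$ belongs to the Brauer--Manin set of the target. By \eqref{e:onsheet}, its image in $Z$ at a finite place $v$ is $r(j(x_v))=x_v$.
\end{proof}

It is essential in Step 4 that $r$ is defined on all of $W$. At a real place $x_v$ need not belong to $Z$, and $u^\sigma$ replaces it by a real point of $Z$ for which the reciprocity relations hold.

\section{The proof of Theorem \ref{t:main}}
\begin{prop}\label{p:noeth}
Let $X$ be normal, integral and projective, and let $F\subset X$ be closed. For every integral closed subscheme $Z\subset F$ choose a finite Galois extension $N(Z)/k(Z)$. For $M$ sufficiently large, every point of $X(\AAA)^{\pi_M,\Br}$ lying in $F$ agrees at all finite places with the image of a point of $\widetilde Z(\AAA)^{\pi_{N(Z)},\Br}$, for some such $Z$.
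\end{prop}
\begin{proof}
We use noetherian induction on $F$. No adelic point lies in the empty set. If $F$ is the union of two proper closed subsets, apply Corollary \ref{c:union} and then the induction hypothesis to each of them.

If $F$ is irreducible, let $Z$ be $F$ with its reduced structure, and let $Z'$ be given by Lemma \ref{l:retr}. Proposition \ref{p:gen} deals with the points which do not lie in $Z'$, and the induction hypothesis deals with those which do. In each case we take for $M$ the compositum of the finitely many extensions obtained, or any larger Galois extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $X$ is nice. Write $\rho_i:T_i\to F_i$, with group $H_i$, and put $F=\bigcup_iF_i$. An integral closed subscheme $Z\subset F$ is contained in some $F_i$.

Apply the admissibility of $\rho_i$ to the generic point of $Z$. We obtain a finite Galois extension $N=N(Z)$ of $k(Z)$, a homomorphism $\tau:\Gal(N/k(Z))\to H_i$, and a point $t\in T_i(N)$ above the generic point with $\gamma(t)=t\,\tau(\gamma)$ for all $\gamma$. By normality, $t$ extends to a $\tau$-equivariant $F_i$-morphism $\widetilde Z_N\to T_i$. This gives morphisms $\widetilde Z_N^{\,\sigma}\to T_i^{\tau\sigma}$ for all $\sigma$, so $\widetilde Z(\AAA)^{\pi_N,\Br}$ maps into $F_i(\AAA)^{\rho_i,\Br}$.

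Proposition \ref{p:noeth} now provides a cover $\pi=\pi_M$ with the required property. It is admissible by Lemma \ref{l:adm}.

In general, embed $X$ in a projective space $\PP$ and apply the case just proved to the subschemes $F_i\subset\PP$. Let $\pi$ be the pull-back to $X$ of the resulting cover $\pi_M$. It is admissible, and $X(\AAA)^{\pi,\Br}\subset\PP(\AAA)^{\pi_M,\Br}$.
\end{proof}

The theorem takes a simple form when all covers are used at once. Let $\AAA_f$ be the ring of finite ad\`eles. Let $X^{\rm ram}\subset X(\AAA_f)$ be the intersection, over all admissible covers $\pi$, of the projections of the sets $X(\AAA)^{\pi,\Br}$. This set contains $X(k)$. It is functorial in $X$, since covers can be pulled back.

\begin{cor}\label{c:ram}
For every closed subscheme $F$ of a projective $k$-scheme $X$,
$$F^{\rm ram}=X^{\rm ram}\cap F(\AAA_f).$$
If $X\to B$ is a morphism of projective $k$-schemes and $B^{\rm ram}=B(k)$, then
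$$X^{\rm ram}=\coprod_{b\in B(k)}X_b^{\rm ram}.$$
\end{cor}
\begin{proof}
In the first equality, one inclusion is functoriality. The other is Theorem \ref{t:main}, applied to each admissible cover of $F$. The second equality follows from functoriality and the first.
\end{proof}

\section{Fibrations and Poonen's counterexample}\label{s:fib}
\begin{proof}[Proof of Theorem \ref{t:fib}]
If a cover explains $X$, its pull-back explains each fibre. Conversely, suppose that $\rho_b$ explains $X_b$ for each $b\in B(k)$. Apply Theorem \ref{t:main} to the finitely many pairs $(X_b,\rho_b)$. We get an admissible cover $\pi_1$ such that no point of $X(\AAA)^{\pi_1,\Br}$ lies in $f^{-1}(B(k))$. If $\pi_2$ is the pull-back of $\beta$, every point of $X(\AAA)^{\pi_2,\Br}$ lies in $f^{-1}(B(k))$. The fibre product of $\pi_1$ and $\pi_2$ therefore explains $X$.
\end{proof}

We now give two classes of explained schemes.

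\begin{lem}\label{l:fibres}
Let $F$ be a projective $k$-scheme. Then $F$ is explained in each of the following cases.
\begin{enumerate}
\item $F(\AAA)^{\etBr}=\emptyset$.
\item $F(k)=\emptyset$, and every irreducible component of $F_{\overline k}$, with its reduced structure, is a point or a rational curve.
\end{enumerate}
\end{lem}
\begin{proof}
We will use the consequence of Chebotarev's theorem that a proper finite extension of $k$ cannot embed in $k_v$ for all finite $v$.

(1) For a torsor $T\to F$ under a finite $k$-group, only finitely many twists have adelic points, and their Brauer--Manin sets are closed \cite[\S\S8.2, 8.4]{Poo17}. So $F(\AAA)^{\etBr}$ is an intersection of closed subsets of the compact space $F(\AAA)$. Taking a finite fibre product, we find one torsor $T\to F$, under a finite $k$-group $H$, all of whose twists have empty Brauer--Manin set.

It remains to replace $H$ by a constant group. Let $k'/k$ be a finite Galois extension splitting $H$. Then $T'=T\times_k k'$ is a torsor over $F$ under the constant group $H(k')\rtimes\Gal(k'/k)$. Suppose that $y\in T'^\sigma(\AAA)^{\Br}$. The scheme $T'^\sigma$ maps to a twist $S$ of $\Spec k'$.

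The components of $y$ at any two non-complex places $v,w$ lie over the same closed point of $S$. Otherwise, consider the Brauer class which is the quaternion algebra ramified exactly at $v$ and $w$ on the fibre containing $y_v$, and zero on the other fibres. It would pair nontrivially with $y$. This common closed point has a $k_v$-point for every finite $v$, so it is rational. Its fibre is a twist of $T$, and is open and closed in $T'^\sigma$. After changing its complex components, $y$ becomes a point of the Brauer--Manin set of this twist. That is a contradiction.

(2) Let $Z\subset F$ be an integral closed subscheme. Since $F(k)=\emptyset$, the normalization $\widetilde Z$ either maps to the spectrum of a proper finite extension of $k$, or is a smooth conic without a rational point. In both cases $\widetilde Z(\AAA)=\emptyset$. Embed $F$ in a projective space, apply Proposition \ref{p:noeth} with $N(Z)=k(Z)$, and pull the resulting cover back to $F$.
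\end{proof}

Following \cite{Sto07}, a subscript $\bullet$ means that the local points at each infinite place are replaced by their connected components.

\begin{cor}\label{c:poonen}
Let $X\to B$ be a morphism of nice varieties over a number field $k$. Assume that
$$(*)\qquad B(k)\text{ is finite and }B(\AAA)^{\Br}_\bullet\text{ is the image of }B(k).$$
Suppose that each fibre above $B(k)$ satisfies {\rm(1)} or {\rm(2)} of Lemma \ref{l:fibres}. Then there is a finite quasi-torsor $Y\to X$ such that $Y^\sigma(\AAA)^{\Br}=\emptyset$ for every $\sigma$.
\end{cor}
\begin{proof}
By Lemma \ref{l:fibres} and Theorem \ref{t:fib}, with $\beta$ the identity, $X$ is explained by some cover $\rho$. Apply Theorem \ref{t:main} to the pair $(X,\rho)$.
\end{proof}

In this situation $X(k)=\emptyset$. So any divisor $D$ containing the branch locus satisfies the condition $D(k)=\emptyset$ of \cite{Sch09}, and the set $X(\AAA)^{\etBr\sim D}$ defined there is empty. By functoriality, one may also replace $Y$ by an equivariant resolution of singularities.

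Condition $(*)$ holds for a curve of positive genus whose Jacobian has finite Mordell--Weil and Tate--Shafarevich groups \cite[Corollary 8.1]{Sto07}. Over a base satisfying $(*)$ we obtain the following.

\medskip\noindent\emph{Poonen's threefolds.} The fibres above rational points are Ch\^atelet surfaces without rational points. Their Brauer--Manin sets are empty by \cite{CTSS87}. Thus the theorem of \cite{Sch09} holds over number fields with real places as well.

\medskip\noindent\emph{Surfaces.} In the construction of Harpaz and Skorobogatov \cite{HSk14}, the rational fibre has no rational point and is geometrically a union of lines, so case (2) applies. Case (2) also applies to every fibre without a rational point of a conic bundle surface. Hence Schlank's obstruction is the only obstruction to the Hasse principle for conic bundle surfaces over a curve satisfying $(*)$. Conic bundle surfaces are among the counterexamples of \cite{CTPS16} to the sufficiency of the \'etale-Brauer obstruction.

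\medskip\noindent\emph{Iterated constructions.} By Theorem \ref{t:fib}, any of these varieties can serve as a fibre of a new fibration, any number of times. The result is still explained by a single quasi-torsor.

\section{The remaining question}\label{s:last}
It is expected that for a nice curve $C$ of genus at least two over a number field $L$ one has $C(\AAA_L)^{\Br}_\bullet=C(L)$; see \cite[\S9]{Sto07}. One curve with this property over all number fields would suffice to make the obstruction complete.

\begin{prop}\label{p:cond}
Suppose that some nice curve $C/k$ has the following property: for every finite extension $L/k$, each point of $C(\AAA_L)^{\Br}$ agrees at all finite places with a point of $C(L)$. Then every projective $k$-scheme $X$ has an admissible cover $\pi$ for which the projection of $X(\AAA)^{\pi,\Br}$ to $X(\AAA_f)$ is $X(k)$.
\end{prop}
\begin{proof}
By pull-back it suffices to treat $X=\PP^d$. A nonconstant function on $C$ gives a finite surjective morphism $C^d\to(\PP^1)^d\to\PP^d$. Take $M$ such that $\pi_M$ factors through it. Let $x$ be the image of $y\in X_M^\sigma(\AAA)^{\Br}$, where $\sigma$ factors through $\Gal(L/k)$. The $d$ images of $y_L$ in $C(\AAA_L)$ belong to the Brauer--Manin set. Hence the finite part of $x_L$ is a point of $\PP^d(L)$. It is fixed by $\Gal(L/k)$, so it belongs to $\PP^d(k)$.
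\end{proof}

We have not verified this hypothesis for any curve, and none of the results in the preceding sections depends on it.

\begin{thebibliography}{CTPS16}
\bibitem[CTPS16]{CTPS16} J.-L. Colliot-Th\'el\`ene, A. P\'al and A. N. Skorobogatov, \emph{Pathologies of the Brauer--Manin obstruction}, Math. Z. 282 (2016), 799--817.
\bibitem[CTSS87]{CTSS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. reine angew. Math. 373 (1987), 37--107, and 374 (1987), 72--168.
\bibitem[CS20]{CS20} D. Corwin and T. M. Schlank, \emph{Brauer and \'etale homotopy obstructions to rational points on open covers}, arXiv:2006.11699.
\bibitem[HSt12]{HSt12} D. Harari and J. Stix, \emph{Finite descent obstruction and fundamental groups}, in: The Arithmetic of Fundamental Groups, PIA 2010, Springer, 2012.
\bibitem[HSk14]{HSk14} Y. Harpaz and A. N. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 765--778.
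\bibitem[Man71]{Man71} Yu. I. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 401--411.
\bibitem[Poo10]{Poo10} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010), 2157--2169.
\bibitem[Poo17]{Poo17} B. Poonen, \emph{Rational Points on Varieties}, Graduate Studies in Mathematics 186, Amer. Math. Soc., 2017.
\bibitem[Sch09]{Sch09} T. M. Schlank, \emph{On the Brauer--Manin obstruction applied to ramified covers}, arXiv:0911.5728.
\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.
\bibitem[Sko99]{Sko99} A. N. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999), 399--424.
\bibitem[Sme17]{Sme17} A. Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. 139 (2017), 417--431.
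\bibitem[Sto07]{Sto07} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007), 349--391.
\end{thebibliography}
\end{document}
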